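# On the Steady State of Many-Server First Come, First Served Systems with Several Classes of Impatient Customers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider systems in which several classes of impatient customers share several server pools, first come, first served (FCFS), along an arbitrary compatibility graph. We prove that, as the number of servers grows, the steady-state waiting time of each class converges to a constant determined by finitely many flow equations. We first treat service times that depend on the customer's class, and possibly on his patience, and that have nonincreasing densities. This includes the $M/M/k+M$ queue with any number of classes and class-dependent rates. We then treat service times that depend on the pool and have arbitrary densities. In both cases an entropy identity for the virtual queueing time rules out every stationary behavior other than equilibrium. In the second case we deduce that the steady-state matching rates converge to those of FCFS infinite bipartite matching, as conjectured by Adan, Boon and Weiss. Finally, we show that their staffing rule can fail when service times depend on both class and pool, even if all distributions are exponential.

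## 1 Introduction

In this paper we determine the steady state of large FCFS systems whose customers differ in both their service times and their patience. The standard example is a call center. When waits grow, the impatient callers are the first to hang up, so the mix of callers who reach an agent changes. This changes the rate at which agents become free, which changes the waits again. The usual approximation replaces this feedback loop by its fixed point. But the feedback acts with a delay, and it is not evident that a large system settles at the fixed point instead of oscillating around it.

For a single class the approximation is the fluid model of Whitt [17], justified on finite time intervals by Kang and Ramanan [11]. Long and Zhang [13] and Atar et al. [6] prove convergence to equilibrium under additional conditions. As stressed in [6], a unique fixed point is not enough to identify the steady state: one must also exclude random stationary solutions of the fluid equations. That paper treats a multiclass priority system too, but only with class-independent service times.

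Less is known when service and patience are linked. Adan, Hathaway and Kulkarni [1] solve the two-class $M/G/1+M$ and $M/M/k+M$ queues by means of a virtual queueing time process. They observe numerically that throughput can fall as traffic rises. Wu, Bassamboo and Perry [18] propose a stationary fluid model for dependent service and patience times, and Moyal and Perry [15] pose its justification as an open problem. Yu and Perry [19] analyze perfectly correlated times under square-root staffing. Kang [10] proves that the fluid model of a multiclass FCFS queue with one pool is well posed.

A second group of studies concerns several pools. Talreja and Whitt [16] compute the routing flows of a formal overloaded fluid model on special graphs. Caldentey, Kaplan and Weiss [7] and Adan and Weiss [4] compute the matching rates of two independent sequences of customers and servers. Adan, Boon and Weiss [2, 3] conjecture that these are the limiting matching rates of the queueing system, and base a staffing rule on the conjecture. The existing support consists of simulations, a product form for exponential servers without abandonment [5], and the analysis of the N-system by Zhan and Weiss [21].

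Our main result is that the fixed point is the limit of the steady state in two general cases. The graph and the load are arbitrary, and the order of the many-server and long-run limits does not matter.

- **Class-dependent service times (Theorem 1).** The waiting times converge if the density of the service time, given class and patience, is nonincreasing. This covers the multi-server model of [1] with any number of classes, and justifies the stationary model of [18] for all such joint distributions. We know of no published proof even for two exponential classes in one pool.
- **Pool-dependent service times (Theorem 2).** The waiting times and idle times converge for arbitrary service densities. It follows that the conjecture of [2, 3] holds in steady state for these systems, with or without resource pooling (Theorem 3).

When service times depend on both class and pool, the staffing rule of [3] can give the same staffing for two different target waits (Theorem 4). So it is not valid in the generality in which it was proposed.

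The main idea is to multiply the balance equation of each pool by the logarithm of the speed at which the pool advances through the arrival stream. The resulting identity holds whichever way customers are split among pools. Relative entropy has been applied to the age distribution in a many-server queue in [6], and to age-structured equations in [14]. Our use of a monotone density is related to Levin's use of convex kernels in Volterra equations [12], and the last inequality in (11) is of the kind used by Zames and Falb [20].

In Sect. 2 we introduce the model and derive its fluid equations. In Sects. 3 and 4 we analyze class-dependent and pool-dependent service times. In Sect. 5 we obtain performance measures, and in Sect. 6 we examine the staffing rule.

## 2 Many-Server System

### 2.1 Model

There are finitely many classes $i$ and pools $j$. We write $i\sim j$ if pool $j$ can serve class $i$. Every class and every pool has a compatible partner. A server that becomes free takes the longest waiting compatible customer, and an arriving customer takes the longest idle compatible server. Ties are broken by a fixed order of the pools and their servers.

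In the $n$th system pool $j$ has $N_j$ servers, where $N_j/n\to\nu_j\in(0,\infty)$. The arrival epochs form a stationary simple point process of rate $n\lambda$, whose count in $(0,t]$, divided by $n$, tends to $\lambda t$ in probability. Poisson processes and accelerated stationary renewal processes qualify.

Independently of the epochs and of other customers, a customer has class $i$ with probability $\lambda_i/\lambda>0$. He then draws a patience time $T_i$ and service times $S_{ij}$, $j\sim i$, and abandons if he is not in service within time $T_i$. All these variables have finite means, and each $S_{ij}$ has a density. The function $\bar F_i(y)=P(T_i>y)$ is continuous, equals 1 for $y\le0$, and is strictly decreasing on $[0,\infty)$ as long as it is positive. We study two cases.

**(C)** $S_{ij}=S_i$ for all $j$, the conditional law of $S_i$ given $T_i$ has a nonincreasing density on $(0,\infty)$, and $\bar F_i>0$ everywhere.

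**(P)** $S_{ij}$ is independent of $T_i$, and its distribution $G_j$ depends only on $j$. We denote its tail by $\bar G_j$, its density by $g_j$ and its mean by $\tau_j$.

Case (C) includes exponential, hyperexponential and all other service times with decreasing hazard rate.

Each server starts with a deterministic amount of work in $[0,c]$, where $c$ does not depend on $n$. Fix any sequence $t_n\to\infty$, and let $\Theta_n$ be uniform on $[0,t_n]$ and independent of everything else. **We start the $n$th system at time $-\Theta_n$.** Thus what we see near time 0 is an average over a run of length $t_n$.

Since $t_n$ may grow arbitrarily fast, our results apply to the steady state. For Poisson arrivals its existence is elementary. Once the initial work is gone, the system is empty whenever an infinite-server queue with holding times $T_i+\max_jS_{ij}$ is empty, and the order of the idle servers at these times is a finite Markov chain.

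### 2.2 Virtual queueing time process

As in [1], we account for a customer's service at the moment he arrives. The *release time* of a server at time $s$ is the time at which it finishes its initial work and all customers that have arrived by $s$ and will be served by it. For an idle server this time lies in the past. Let $M_j^n(s)$ be the smallest release time in pool $j$. It is nondecreasing in $s$. Put

$$X_j^n(s)=M_j^n(s)-s,\qquad Y_i^n(s)=\min_{j\sim i}X_j^n(s),\qquad W_i^n(s)=Y_i^n(s)^+ . \tag{1}$$

Later customers never delay earlier ones. Hence an arriving customer is offered the compatible server with the smallest release time (compare [9]). A class $i$ customer arriving at $s$ is served if and only if his patience exceeds the virtual queueing time $W_i^n(s-)$. If $X_j^n<0$, then $-X_j^n$ is the longest idle time in pool $j$.

**Lemma 1.** *For every $s$ and $j$, the variables $X_j^n(s)$ are tight.*

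*Proof.* A time shift by $s$ changes the law of the system by at most $|s|/t_n$ in total variation, so take $s=0$. If $\Theta_n>c$ and $X_j^n(0)>x>0$, then $N_j$ customers who arrived by time 0 leave pool $j$ after time $x$. The expected number of such customers is at most $n\sum_{i\sim j}\lambda_iE(T_i+S_{ij}-x)^+$, and Markov's inequality bounds the upper tail.

If $X_j^n(0)<-x$ and $i\sim j$, then every class $i$ arrival in $(-x,0]$ took a server with release time before $-x$. No server can be taken twice in this way. So there were at most $\sum_lN_l$ such arrivals, and the probability of this tends to zero when $\lambda_ix>\sum_l\nu_l$. ∎

### 2.3 Fluid equations

**Lemma 2.** *Every subsequence has a further subsequence along which $(M_j^n)$ converges in distribution, in the topology of convergence at continuity points, to nondecreasing right-continuous functions $(M_j)$ with the following properties. Define $X_j,Y_i,W_i$ as in (1), and let $\sigma_j(s)=s+X_j(s)^+$. There are processes $\pi_{ij}\ge0$ such that $(X,\pi)$ is stationary and, almost surely,*

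$$\sum_{j\sim i}\pi_{ij}(s)=1,\qquad \pi_{ij}(s)=0\ \text{ unless } i\sim j \text{ and } X_j(s)=Y_i(s),\qquad\text{for a.e. } s, \tag{2}$$

$$\Gamma_j(s,M_j(s))=\nu_j\qquad\text{for all } s. \tag{3}$$

*Here, with the probability taken over $(T_i,S_{ij})$ only,*

$$\Gamma_j(s,t)=\sum_{i\sim j}\lambda_i\int_{-\infty}^s\pi_{ij}(u)\,P\big(T_i>Y_i(u),\ \sigma_j(u)+S_{ij}>t\big)\,du .$$

*The number of class $i$ customers that arrive in $(s,s']$ and are served by pool $j$, divided by $n$, converges jointly to $\int_s^{s'}a_{ij}$, where $a_{ij}=\lambda_i\pi_{ij}\bar F_i(Y_i)$.*

*Proof.* Let $\Pi^n_{ij}$ put mass $1/(n\lambda)$ at each arrival epoch at which a class $i$ customer would be offered pool $j$. Then $\sum_j\Pi_{ij}^n$ converges vaguely to Lebesgue measure. By Lemma 1, $(M^n,\Pi^n)$ is tight. Its limits are stationary by the total variation bound above, and the limit of $\Pi_{ij}^n$ has a density $\pi_{ij}$.

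Pass to an almost surely convergent version. If $u$ is a continuity point of $M$ and $u_n\to u$, then $X^n(u_n-)\to X(u)$. So if also $X_j(u)>Y_i(u)$, then $\Pi_{ij}^n$ eventually vanishes near $u$. This proves (2).

Let $n\Gamma_j^n(s,t)$ count the customers that arrive by $s$, are served by pool $j$, and finish after $t$. A customer's class, patience and service times are independent of the state he finds. Hence the contribution to $\Gamma_j^n(s,t)$ of arrivals in $(-\kappa,s]$ differs by a martingale sum of variance $O(1/n)$ from

$$\sum_{i\sim j}\lambda_i\int_{(-\kappa,s]}P(T_i>y,\ u+y^++S_{ij}>t)\big|_{y=Y_i^n(u-)}\ \Pi_{ij}^n(du).$$

The probability is continuous in $(u,y)$, so this converges to the corresponding part of $\Gamma_j(s,t)$. The same argument gives the last claim of the lemma. Arrivals before $-\kappa$ contribute at most $\sum_i\lambda_iE(T_i+S_{ij}-t-\kappa)^+$ in mean, both before and after the limit.

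Thus $\Gamma_j^n(s,t)\to\Gamma_j(s,t)$. The convergence is locally uniform, because these functions are monotone in each variable and $\Gamma_j$ is continuous.

Once $M_j^n(s)>c-\Theta_n$, every server of pool $j$ has been used. Its last assigned customer finishes at or after $M_j^n(s)$, and its other customers finish by that time. So

$$\Gamma_j^n(s,M_j^n(s))\le N_j/n\le\Gamma_j^n(s,M_j^n(s)-).$$

This gives (3) at continuity points of $M_j$, and everywhere by right-continuity. ∎

We call $(X,\pi)$ a *fluid limit*. Let $A_j$ be the measure with density $a_j=\sum_ia_{ij}\le\lambda$. The measure of service starts, $K_j$, is the image of $A_j$ under $\sigma_j$. The measure of service completions is

$$D_j(B)=\sum_{i\sim j}\lambda_i\int\pi_{ij}(u)\,P\big(T_i>Y_i(u),\ \sigma_j(u)+S_{ij}\in B\big)\,du .$$

It has a density $b_j$, because the service times have densities.

Customers arriving after $s$ finish after $M_j(s)$. So for $s<s'$, equation (3) gives

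$$D_j(M_j(s),M_j(s')]=\Gamma_j(s',M_j(s))-\Gamma_j(s',M_j(s'))=A_j(s,s'].$$

Neither $A_j$ nor $D_j$ has atoms, so $D_j$ is the image of $A_j$ under $M_j$. Since $\sigma_j(s)$ equals either $M_j(s)$ or $s$, we get $K_j(dt)\le D_j(dt)+\lambda\,dt$. Hence $K_j$ has a density $k_j$, and

$$A_j(s,s']=D_j(M_j(s),M_j(s')]=K_j(\sigma_j(s),\sigma_j(s')]. \tag{4}$$

We choose densities and derivatives so that they commute with time shifts. A statement valid at almost every time then holds almost surely at time 0, and conversely. We use three standard facts.

- **(S1)** When mass is moved by a shift-invariant rule, the mean rates of sending and receiving agree, by Fubini's theorem. For example, $E[b_j(0)\phi(0)]=E[a_j(0)\phi(M_j(0))]$ for bounded, jointly stationary $\phi$. In particular $Ea_j=Eb_j=Ek_j\le\lambda$.
- **(S2)** If $\chi$ is stationary and $t+\chi(t)$ or $t-\chi(t)$ is nondecreasing, then $\chi(\ell)-\chi(0)$ has mean zero and absolute mean at most $2|\ell|$. This follows by truncating $\chi$.
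- **(S3)** Two functions of locally bounded variation have the same derivative almost everywhere on the set where they agree.

Finally, let $[r]_\varepsilon$ be the point of $[\varepsilon,1/\varepsilon]$ nearest to $r$, and let $\psi_\varepsilon(r)=\log[r]_\varepsilon$. For $r,\tilde r\ge0$,

$$r\{\psi_\varepsilon(r)-\psi_\varepsilon(\tilde r)\}=[r]_\varepsilon-[\tilde r]_\varepsilon+H_\varepsilon(r,\tilde r),\qquad H_\varepsilon(r,\tilde r)=\int_{\tilde r}^{r}\Big(\frac ry-1\Big)1_{\{\varepsilon<y<1/\varepsilon\}}\,dy. \tag{5}$$

The function $H_\varepsilon$ is nonnegative. As $\varepsilon\downarrow0$ it increases to $H(r,\tilde r)=r\log(r/\tilde r)-r+\tilde r\in[0,\infty]$, which vanishes only if $r=\tilde r$.

### 2.4 Equilibria

Let $d_i(y)=\lambda_iE(S_i;T_i>y)$ in case (C), and $d_i(y)=\lambda_i\bar F_i(y)$ in case (P). For a vector $x=(x_j)$ write $y_i=\min_{j\sim i}x_j$. We call $x$ an *equilibrium* if there are flows $f_{ij}\ge0$ with

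$$f_{ij}=0\ \text{ unless } i\sim j \text{ and } x_j=y_i,\qquad \sum_jf_{ij}=d_i(y_i), \tag{6}$$

and

$$\begin{aligned}&\text{(C)}\quad x_j\ge0,\qquad \textstyle\sum_if_{ij}\le\nu_j,\ \text{ with equality if } x_j>0;\\ &\text{(P)}\quad \textstyle\sum_if_{ij}=\nu_j/(\tau_j+x_j^-).\end{aligned} \tag{7}$$

**Lemma 3.** *There is at most one equilibrium $x$.*

*Proof.* Let $(x,f)$ and $(x',f')$ be solutions, and suppose that $\mathcal S=\{j:x_j'>x_j\}$ is nonempty. Let $\mathcal C$ be the set of classes with positive $f'$-flow into $\mathcal S$. By (7), $\mathcal C$ is nonempty.

For $i\in\mathcal C$ we have $y_i'>y_i$. If also $f_{il}>0$, then $x_l=y_i<y_i'\le x_l'$, so $l\in\mathcal S$. Therefore

$$\sum_{j\in\mathcal S}\sum_if'_{ij}\le\sum_{i\in\mathcal C}d_i(y_i')\le\sum_{i\in\mathcal C}d_i(y_i)\le\sum_{j\in\mathcal S}\sum_if_{ij}\le\sum_{j\in\mathcal S}\sum_if'_{ij},$$

where the last step uses (7). If $x_j'>0$ for some $j\in\mathcal S$, the second inequality is strict. Otherwise we are in case (P), and the last inequality is strict. Both are impossible. ∎

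Existence will follow from the analysis of the fluid limits.

## 3 System with Class-Dependent Service Times

Assume (C) and fix a fluid limit. We first describe it from the point of view of the customers entering service.

A class $i$ customer arriving at $s$ is offered the starting time $\hat\sigma_i(s)=s+W_i(s)=\min_{j\sim i}\sigma_j(s)$. Put

$$u_i(t)=\sup\{s:\hat\sigma_i(s)\le t\},\qquad w_i(t)=t-u_i(t),\qquad v_j(t)=\max_{i\sim j}w_i(t).$$

Thus $w_i\ge0$ is the head-of-line waiting time of class $i$. Let $B_j(t)$ be the mass in service in pool $j$, so that $B_j'=k_j-b_j$.

**Lemma 4.** *The functions $w_i$ and $v_j$ are locally absolutely continuous, $w_i=\min_{j\sim i}v_j$, and $r_j=1-v_j'\ge0$ has mean one. We have $B_j\le\nu_j$, with equality where $v_j>0$. There are jointly stationary $p_{ij}\ge0$ with $\sum_{j\sim i}p_{ij}=1$, vanishing unless $v_j=w_i$, such that for $\phi\ge0$*

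$$k_j=\sum_{i\sim j}\lambda_ip_{ij}r_j\bar F_i(w_i),\qquad \int\phi\, b_j=\sum_{i\sim j}\lambda_i\int p_{ij}(t)r_j(t)\,E[\phi(t+S_i);T_i>w_i(t)]\,dt. \tag{8}$$

*Proof.* The image of $\lambda_i\bar F_i(Y_i(s))\,ds$ under $\hat\sigma_i$ is at most $\sum_jK_j$, so it is absolutely continuous. Since $\bar F_i>0$, the image of Lebesgue measure is absolutely continuous too. Its distribution function is $u_i$. Hence $u_i$ is absolutely continuous, $\hat\sigma_i$ is strictly increasing, and $u_i(\hat\sigma_i(s))=s$. The function $t-v_j(t)=\min_{i\sim j}u_i(t)$ is then absolutely continuous and nondecreasing, and $Er_j=1$ by (S2).

Let $u_j^0(t)=\sup\{s:\sigma_j(s)\le t\}$. Then $u_i=\max_{j\sim i}u_j^0$. Consequently

$$t-u_j^0(t)\ge v_j(t)\ge w_i(t)\qquad\text{for } j\sim i,$$

with equality throughout for a maximizing $j$. This gives $w_i=\min_{j\sim i}v_j$. If $\pi_{ij}(s)>0$, then $\sigma_j(s)=\hat\sigma_i(s)$, so $j$ is a maximizer at time $t=\hat\sigma_i(s)$.

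Where $u_i'(t)>0$, put $p_{ij}(t)=\pi_{ij}(u_i(t))$. Elsewhere give all weight to the first $j\sim i$ with $v_j(t)=w_i(t)$. By (S3), $u_i'=r_j$ almost everywhere on $\{p_{ij}>0\}$. The substitution $s=u_i(t)$ in the definitions of $K_j$ and $D_j$ gives (8).

Finally, $B_j(t)=\Gamma_j(u_j^0(t),t)$. For $s<u_j^0(t)$ we have $M_j(s)\le t$, so $\Gamma_j(s,t)\le\nu_j$ by (3). If $v_j(t)>0$, then $u_j^0(t)<t$. For $s\in(u_j^0(t),t)$ we then have $M_j(s)>t$, so $\Gamma_j(s,t)\ge\nu_j$. Let $s\to u_j^0(t)$ in both bounds. ∎

The next lemma is the key step.

**Lemma 5.** *Almost surely, every $w_i$ is constant in time.*

*Proof.* On $\{v_j>0\}$ we have $B_j'=0$. On $\{v_j=0\}$ we have $r_j=1$ almost everywhere. In both cases

$$\psi_\varepsilon(r_j)\,(k_j-b_j)=0. \tag{9}$$

Let $(T_i,S_i)$ be independent of the fluid limit, and write

$$E_{ij}[\,\cdot\,]=\lambda_iE\big[p_{ij}(0)\,1_{\{T_i>w_i(0)\}}\,\cdot\,\big].$$

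Take expectations in (9), use (8) and (S1), and sum over $j$. This gives

$$\sum_{i\sim j}E_{ij}\Big[r_j(0)\big\{\psi_\varepsilon(r_j(0))-\psi_\varepsilon(r_j(S_i))\big\}\Big]=0 .$$

Insert (5) and let $\varepsilon\downarrow0$. Since $r_j$ is integrable, monotone and dominated convergence yield the entropy identity

$$\sum_{i\sim j}E_{ij}\big[H(r_j(0),r_j(S_i))\big]=\sum_{i\sim j}E_{ij}\big[r_j(S_i)-r_j(0)\big]=\sum_{i\sim j}E_{ij}\big[w_i'(0)-v_j'(S_i)\big]. \tag{10}$$

We show that the right side is at most zero. First,

$$\sum_jE_{ij}[w_i'(0)]=\lambda_iE[\bar F_i(w_i(0))\,w_i'(0)]=0,$$

by (S2) applied to $\int_0^{w_i(t)}\bar F_i$.

Next, the conditional density of $S_i$ is nonincreasing. By Khinchin's representation [8, Sect. V.9] we may write $S_i=U\zeta_i$, with $U$ uniform on $(0,1)$ and independent of $(T_i,\zeta_i)$. Averaging over $U$ replaces $v_j'(S_i)$ by $(v_j(\zeta_i)-v_j(0))/\zeta_i$.

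Now $v_j(\zeta_i)\ge w_i(\zeta_i)$ always, while $v_j(0)=w_i(0)$ when $p_{ij}(0)>0$. This removes the pool from the expression, and we can sum the $p_{ij}$ to one:

$$\begin{aligned}\sum_jE_{ij}[v_j'(S_i)]&\ge\lambda_iE\Big[1_{\{T_i>w_i(0)\}}\frac{w_i(\zeta_i)-w_i(0)}{\zeta_i}\Big]\\ &\ge\lambda_iE\Big[\frac{T_i\wedge w_i(\zeta_i)-T_i\wedge w_i(0)}{\zeta_i}\Big]=0 .\end{aligned} \tag{11}$$

The second inequality is the concavity of $w\mapsto T_i\wedge w$. The equality, and the integrability of all terms, follow from (S2) given $(T_i,\zeta_i)$.

So every term on the left of (10) vanishes. Given $T_i>y$, the density of $S_i$ is positive exactly on an interval $(0,z_i(y))$, where $z_i(y)>0$ is nonincreasing in $y$. Thus for almost every $t$, and for $j$ with $p_{ij}(t)>0$, we have $r_j(t+\ell)=r_j(t)$ for almost all $\ell\in(0,z_i(w_i(t)))$. It follows that

$$w_i(t+\ell)\le v_j(t+\ell)=w_i(t)+\ell\,w_i'(t),\qquad 0<\ell<z_i(w_i(t)).$$

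On a bounded time interval, $z_i(w_i(t))$ is at least some $z>0$. For fixed $t_1$, the inequality says that the chord slope $(w_i(t_1)-w_i(t))/(t_1-t)$ has a nonpositive derivative at almost every $t\in(t_1-z,t_1)$. Hence $w_i$ is locally concave, and so concave on $\mathbb R$. A nonnegative concave function on $\mathbb R$ is constant. ∎

It remains to identify the constants, which could still be random. We now have $W_i\equiv w_i$ and $r_j\equiv1$, so

$$B_j(0)=\sum_{i\sim j}\lambda_i\int_0^\infty p_{ij}(-\ell)\,P(T_i>w_i,\ S_i>\ell)\,d\ell .$$

Condition on the shift-invariant vector $w$, and put $f_{ij}=d_i(w_i)E[p_{ij}(0)\mid w]$. Then $E[B_j(0)\mid w]=\sum_if_{ij}$. By Lemma 4, $x=v$ satisfies (6) and (7) with $y=w$. By Lemma 3 this vector is deterministic and the same for all fluid limits.

The functions $s+W_i^n(s)$ are monotone and their limit is continuous, so the convergence is locally uniform. We have proved the following theorem.

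**Theorem 1.** *Assume (C). Equations (6) and (7) have a unique equilibrium $x$. For every $t_n\to\infty$, every class $i$ and every bounded interval $I$,*

$$\sup_{s\in I}|W_i^n(s)-y_i|\to0\quad\text{in probability.}$$

## 4 System with Pool-Dependent Service Times

### 4.1 Steady-state analysis

Assume (P) and fix a fluid limit. Now $b_j=g_j*k_j$, and we apply (5) to the rate of service starts.

**Lemma 6.** *Almost surely, $k_j$ and $b_j$ are almost everywhere equal to one constant $\beta_j$.*

*Proof.* Let $\rho_j=1+(X_j\wedge0)'$. By (S3), $M_j'=\rho_j\sigma_j'$ almost everywhere. The integral of the derivative of a nondecreasing function is at most its increment. So (S2) gives $E\rho_j\le1$, and likewise $E(Y_i\wedge0)'\le0$.

The maps $M_j$ and $\sigma_j$ carry $A_j$ to absolutely continuous measures. Hence they send $A_j$-almost every point to a Lebesgue point of $b_j$ and $k_j$, respectively. Differentiating (4) gives $a_j=b_j(M_j)M_j'=k_j(\sigma_j)\sigma_j'$, and therefore

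$$k_j(\sigma_j)=\rho_j\,b_j(M_j)\in(0,\infty)\qquad A_j\text{-almost everywhere.}$$

Let $S\sim G_j$ be independent of the fluid limit. By (S1), $E[k_j\psi_\varepsilon(k_j)]-E[b_j\psi_\varepsilon(b_j)]$ can be written in two ways:

$$E\big[k_j(0)\{\psi_\varepsilon(k_j(0))-\psi_\varepsilon(b_j(S))\}\big]=E\big[a_j(0)\{\psi_\varepsilon(k_j(\sigma_j(0)))-\psi_\varepsilon(b_j(M_j(0)))\}\big].$$

Let $\varepsilon\downarrow0$. By (5) and $Ek_j=Eb_j$, the left side tends to $EH(k_j(0),b_j(S))$. On the right, the term in braces lies between 0 and $\log\rho_j(0)$ and tends to the latter. The integrand is at most $\lambda\rho_j(0)$, so Fatou's lemma applies. With $\log\rho\le\rho-1$, (2) and (S3), we get

$$\sum_jEH(k_j(0),b_j(S))\le\sum_jE[a_j(X_j\wedge0)']=\sum_i\lambda_iE[\bar F_i(Y_i)(Y_i\wedge0)']=\sum_i\lambda_iE(Y_i\wedge0)'\le0 .$$

Hence, for almost every $\ell$ with $g_j(\ell)>0$, the functions $b_j(\cdot+\ell)$ and $k_j$ agree almost everywhere. The difference of two such values of $\ell$ is a period of $k_j$. These differences cover an interval, by Steinhaus' theorem. So $k_j$ is constant, and so is $b_j$. ∎

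Equation (3) now reads

$$\nu_j=\beta_j\int_{-\infty}^{\sigma_j(s)}\bar G_j(M_j(s)-t)\,dt=\beta_j\big(\tau_j+X_j(s)^-\big).$$

In particular $\beta_j>0$. By (4), $X_j$ is Lipschitz and $a_j=\beta_j(1+X_j')$. Consider the stationary process

$$\Phi(s)=\sum_i\int_0^{Y_i(s)}d_i(y)\,dy-\sum_j\beta_jX_j(s).$$

By (2) and (S3),

$$\Phi'=\sum_j(a_j-\beta_j)X_j'=\sum_j\beta_j(X_j')^2 .$$

A nondecreasing stationary process is constant. So $X$ is constant and $a_j=\beta_j$. For almost every $s$, the pair $(X,(a_{ij}(s)))$ therefore satisfies (6) and (7). Lemma 3 gives the following.

**Theorem 2.** *Assume (P). Equations (6) and (7) have a unique equilibrium $x$. For every $t_n\to\infty$, every pool $j$ and every bounded interval $I$,*

$$\sup_{s\in I}|X_j^n(s)-x_j|\to0\quad\text{in probability.}$$

*In every fluid limit, $(a_{ij}(s))$ is an equilibrium flow for almost every $s$.*

### 4.2 Matching rates

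If the graph has cycles, the equilibrium flow need not be unique. We now find the flow that the system selects. Put

$$\alpha_i=\lambda_i\bar F_i(y_i),\qquad \beta_j=\nu_j/(\tau_j+x_j^-).$$

Call an edge *usable* if some equilibrium flow is positive on it. By averaging, one flow $f$ is positive on all usable edges.

Fix a connected component $\mathcal K$ of the usable edges. All its pools have the same $x_j$. Every compatible pair within $\mathcal K$ is usable, since flow can be pushed around a cycle through that pair. By connectedness, $\mathcal K$ has *complete resource pooling*:

$$\sum_{i\in\mathcal K:\ i\sim j\text{ for some }j\in\mathcal S}\alpha_i>\sum_{j\in\mathcal S}\beta_j\qquad\text{for every nonempty proper subset }\mathcal S\text{ of its pools.}$$

We use the following theorem of Adan and Weiss [4]. Take two independent i.i.d. sequences of customers and servers, with type probabilities proportional to $\alpha$ and $\beta$. Let each customer in turn take the earliest unused compatible server. Under complete resource pooling, the fraction of the first $m$ customers that form an $(i,j)$ match converges almost surely to a constant $R_{ij}$, given in [4] in closed form.

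Define $f^*_{ij}=R_{ij}\sum_{l\in\mathcal K}\alpha_l$ on the edges of each component $\mathcal K$, and $f_{ij}^*=0$ on unusable edges.

We first show that the gaps between release times are nearly exponential. Let $h_j=g_j/\bar G_j$, taken to be zero on the negative half-line. Let $n\Lambda_j^n(t)$ be the sum of $h_j$ over the ages of the customers in service in pool $j$ at time $t$.

**Lemma 7.** *For every bounded interval $I$, $\ E\int_I|\Lambda_j^n(t)-\beta_j|\,dt\to0$.*

*Proof.* Define $\Lambda^n_\phi$ in the same way, with a continuous, compactly supported $\phi$ in place of $h_j$. The expected number of service starts in an interval of length $|I|$ is at most $n(\lambda|I|+\sum_i\lambda_iET_i)$. A service time is independent of its starting time. Hence

$$E\int_I|\Lambda_j^n-\Lambda_\phi^n|\le C_I\int|h_j-\phi|\,\bar G_j .$$

The right side can be made arbitrarily small, since $\int h_j\bar G_j=1$.

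Up to a martingale sum of variance $O(1/n)$, $\Lambda_\phi^n(t)$ is $n^{-1}$ times the sum of $(\phi\bar G_j)(t-\sigma)$ over the starting times $\sigma\le t$ in pool $j$. By Theorem 2 this tends in probability to $\beta_j\int\phi\bar G_j$. Since $\Lambda_\phi^n$ is uniformly bounded, the convergence also holds in mean after integration over $I$. ∎

Number the arrivals after time 0 by $m=1,2,\dots$. Let $\mathcal G_m$ record $\Theta_n$ and all arrival epochs. Let it also record, for all customers up to $m$, their classes and patience times, and the value and minimizing server of every $M_j^n$ that they find and leave behind. Then all their starting times are $\mathcal G_m$-measurable.

Given $\mathcal G_m$, the release times of the nonminimizing servers in pool $j$ are independent. Each that belongs to a customer is his starting time plus a $G_j$-variable, conditioned to exceed $M_j^n$. This follows by induction over the arrivals: a new customer brings an independent service time, and revealing the minimum of independent variables only conditions the others to exceed it.

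With probability tending to one, all servers have been used by time 0. On this $\mathcal G_0$-event, suppose that customer $m$ is served by pool $j$ and moves $M_j^n$ from $t$ to $t'$. Given $\mathcal G_{m-1}$ and his class and patience, $t'$ has hazard rate $\sum h_j(\cdot-\sigma)$, summed over the latest starting times $\sigma$ of the servers in the pool. On $(t,t')$ this sum equals $n\Lambda_j^n$. So

$$\xi_m=n\int_t^{t'}\Lambda_j^n$$

is conditionally standard exponential. In all other cases let $\xi_m$ be a fresh standard exponential, and add it to $\mathcal G_m$. The class, the patience time and $\xi_m$ are then independent of $\mathcal G_{m-1}$, and $\xi_m$ is independent of the other two.

Define a random map $\Psi_m$ on vectors $z=(z_j)_{j\in\mathcal K}$ as follows. If customer $m$ has class $i\in\mathcal K$ and patience exceeding $y_i$, it adds $\xi_m/\beta_j$ to the smallest coordinate $z_j$ with $j\sim i$. We count this as an $(i,j)$ match. Otherwise it does nothing. The i.i.d. maps $\Psi_m$ drive a Markov chain, which we call the *ideal chain*. Let

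$$V(z)=\sum_j\beta_j(z_j-\bar z)^2,\qquad Q_\kappa=(\kappa^2+V)^{1/2},$$

where $\bar z$ is the $\beta$-weighted mean of $z$.

**Lemma 8.** *(a) There are $C,\delta>0$ such that for all $\kappa>0$ and all $z$,*

$$EQ_\kappa(\Psi_1z)-Q_\kappa(z)\le C/\kappa-\delta\,1_{\{V(z)>\kappa^2\}} .$$

*(b) As $L\to\infty$, the frequency of $(i,j)$ matches in $L$ steps of the ideal chain tends in mean to $f_{ij}^*/\lambda$, uniformly over initial states with $V(z)\le\kappa^2$.*

*Proof.* (a) A move of coordinate $j$ increases $V$ by at most $2\xi_1(z_j-\bar z)+\xi_1^2/\beta_j$. The flow $f$ has marginals $\alpha$ and $\beta$, so with all indices in $\mathcal K$,

$$EV(\Psi_1z)-V(z)\le C'-\frac2\lambda\sum_{i\sim j}f_{ij}\Big(z_j-\min_{l\sim i}z_l\Big)\le C'-\delta'\sqrt{V(z)} .$$

The last step holds because $f$ is positive on a connected graph. By concavity of the square root, the drift of $Q_\kappa$ is at most $(C'-\delta'\sqrt V)/(2Q_\kappa)$, which gives (a).

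(b) The ideal chain performs FCFS matching with servers of type $j$ placed at $z_j$ and at the points of a Poisson process of rate $\beta_j$ beyond $z_j$. In order of position, the server types form a finite word, read from $[\min z,\max z]$, followed by an independent i.i.d. sequence. The length of the word is tight, uniformly over $V(z)\le\kappa^2$.

A fixed word followed by an i.i.d. sequence is an i.i.d. sequence conditioned on an event of positive probability. So the almost sure convergence in [4] holds for each word. Finitely many words carry all but an arbitrarily small probability, which proves (b). ∎

We now compare the system with the ideal chain for $m\le m_n=\lfloor n\lambda\rfloor$. Let $Z_m=(nM_j^n)_{j\in\mathcal K}$ after arrival $m$. All $o(n)$ terms below are meant in probability.

Call a customer *irregular* if he is served along an unusable edge, or if the test "patience exceeds $y_i$" predicts wrongly whether he is served. By Theorem 2 and the continuity of $\bar F_i$, there are $o(n)$ irregular customers. Their $\xi_m$ sum to $o(n)$ by the Cauchy–Schwarz inequality. For a served customer,

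$$|n(t'-t)-\xi_m/\beta_j|\le\frac n{\beta_j}\int_t^{t'}|\Lambda_j^n-\beta_j| .$$

Summing and using Lemma 7, we obtain

$$Z_m=\Psi_mZ_{m-1}+e_m,\qquad \sum_{m\le m_n}\|e_m\|_1=o(n).$$

The function $Q_\kappa$ is Lipschitz, and $Q_\kappa(Z_0)=o(n)$ by Theorem 2. Sum its increments and apply Lemma 8(a). The martingale part has variance $O(n)$. Since $Q_\kappa\ge0$, the fraction of indices $m\le m_n$ with $V(Z_m)>\kappa^2$ is at most $C/(\delta\kappa)+o(1)$.

Fix $L$ and $\eta>0$. For each $m$, run the ideal chain from $Z_m$ with the maps $\Psi_{m+1},\dots,\Psi_{m+L}$. It makes the same matches as the system in this window if

1. the window contains no irregular customer, and its errors $\|e\|_1$ sum to less than $\eta$;
2. no move of the ideal chain lands within $\eta$ of another coordinate.

Indeed, errors then affect only coordinates that have moved, and they are too small to change any comparison. Condition 1 fails in $o(n)$ windows. Condition 2 fails with probability at most $C''L\eta$, because the jumps have bounded densities.

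Up to $O(L/n)$, the overall frequency of $(i,j)$ matches is the average of the frequencies in these windows. So its mean distance from $f_{ij}^*/\lambda$ has upper limit at most

$$C/(\delta\kappa)+C''L\eta+\epsilon(\kappa,L),$$

where $\epsilon(\kappa,L)$ is the uniform error in Lemma 8(b). Let $\eta\to0$, then $L\to\infty$, then $\kappa\to\infty$. This proves the following theorem.

**Theorem 3.** *Assume (P). For every $t_n\to\infty$, the number of class $i$ customers that arrive in $(0,1]$ and are served by pool $j$, divided by $n$, converges in mean to $f_{ij}^*$.*

## 5 Performance Measures

In either case, let $w_i=y_i^+$. Theorems 1 and 2 give the limits of the long-run measures studied in [1].

| Measure for class $i$ | Limit |
|---|---|
| Fraction served | $\bar F_i(w_i)$ |
| Mean time in queue | $E\min(T_i,w_i)$ |
| Mean number in queue, divided by $n$ | $\lambda_iE\min(T_i,w_i)$ |
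| Throughput, divided by $n$ | $\lambda_i\bar F_i(w_i)$ |

The means converge because the time in queue is bounded by the integrable variable $T_i$. The third line follows from Little's law.

In case (C) the equilibrium can be computed level by level. The longest wait is the smallest $w\ge0$ such that

$$\sum_{i\in\mathcal C}d_i(w)\le\sum_{j:\ j\sim i\text{ for some }i\in\mathcal C}\nu_j\qquad\text{for every set }\mathcal C\text{ of classes.}$$

Indeed, (6) and (7) give these inequalities at $w=\max_jx_j$. If this value is positive, the classes with $y_i=w$ form the largest set for which equality holds. One removes these classes and their pools, and repeats.

For one pool of size $n\nu$, with exponential service rates $\mu_i$ and patience rates $\theta_i$, the wait is zero if $\sum_i\lambda_i/\mu_i\le\nu$. Otherwise it solves

$$\sum_i\frac{\lambda_i}{\mu_i}e^{-\theta_iw}=\nu . \tag{12}$$

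In overload, the throughput per server is $1/\bar\tau(w)$, where $\bar\tau(w)$ is the mean of $1/\mu_i$ under weights proportional to $\lambda_ie^{-\theta_iw}$. Its derivative $\bar\tau'(w)$ is minus the covariance of $1/\mu_i$ and $\theta_i$ under these weights. Scaling up all arrival rates increases $w$. So if more patient classes have longer mean service times, the limiting throughput decreases throughout the overloaded range. This proves, for large systems, the effect observed in [1].

For the five-server call center of [1] at 120 calls per hour, (12) gives $w\approx566$ seconds. The fractions served are then 23.8% and 55.0%. The exact values reported in [1] are 25.4% and 54.1%.

## 6 Matching Model as Staffing Rule

The rule in [3] starts from a target $x$, which is a common wait if $x>0$ and minus a common idle time if $x<0$. It also takes target shares of the services for the pools. It computes the served rates $\alpha_i=\lambda_i\bar F_i(x)$ and checks complete resource pooling. With the matching rates $R_{ij}$, it then prescribes

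$$\nu_j=\sum_{i\sim j}f_{ij}\,(ES_{ij}+x^-),\qquad f_{ij}=R_{ij}\sum_l\alpha_l . \tag{13}$$

Under (P), the constant vector $x$ with this flow is an equilibrium. All edges are usable, because the $R_{ij}$ are positive. So by Theorems 2 and 3 the rule attains its targets in the limit, in the underloaded, critical and overloaded regimes alike.

We now let service times depend on both class and pool. Take three pools and three customer types, where type $i$ is compatible with all pools except pool $i$. For type probabilities $\alpha$ and $\beta$, resource pooling holds if $\alpha_i+\beta_i<1$ for all $i$. The formula of [7], also given in [3], can then be written as

$$R_{ij}\propto\alpha_i\beta_j+q_i\beta_j+q_j\alpha_i\quad(i\ne j),\qquad q_i=\frac{\alpha_i\beta_i}{1-\alpha_i-\beta_i}.$$

Let $p_i=R_{i,i+1}/\alpha_i$, with indices taken modulo 3. The formula gives the following values.

| Design | $\alpha$ | $\beta$ | $(p_1,p_2,p_3)$ |
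|---|---|---|---|
| I | $(10,5,7)/22$ | $(10,5,7)/22$ | $(2/5,\ 1/5,\ 6/7)$ |
| II | $(1,2,5)/8$ | $(6,1,1)/8$ | $(74,\ 37,\ 150)/169$ |

Note that $0.99\,p_i^{\rm II}>p_i^{\rm I}$ for all three $i$.

Split type $i$ into two classes $i$ and $i'$ with the same compatible pools. Prescribe their served rates at waits 1 and 2 as follows.

| Wait | Classes $1,2,3$ | Classes $1',2',3'$ |
|---|---|---|
| 1 | $1,\ 1,\ 1$ | $99,\ 49,\ 69$ |
| 2 | $0.99,\ 0.99,\ 0.99$ | $1.01,\ 3.01,\ 9.01$ |

A class has served rates $a>a'$ at these two waits if its arrival rate is $a^2/a'$ and its patience is exponential with rate $\log(a/a')$. At wait 1 the type frequencies are those of design I. At wait 2 they are those of design II. The two classes of a type share its matches in proportion to their rates.

Compare the flows into pool $i+1$ under the two designs. The flow from class $i$ is larger under II, since $0.99\,p_i^{\rm II}>p_i^{\rm I}$. The flow from class $i'$ is smaller under II, since

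$$1.01<99\cdot\tfrac25,\qquad 3.01<49\cdot\tfrac15,\qquad 9.01<69\cdot\tfrac67 .$$

So for every pool, the difference of the two inflow vectors has entries of both signs. It is therefore orthogonal to a vector with positive entries. Take these entries as the means of exponential service times in that pool. Then (13) gives the same $\nu_j$ for both designs.

**Theorem 4.** *There is a system with six classes, three pools, Poisson arrivals, and exponential service and patience times, for which rule (13) gives the same staffing for target waits 1 and 2. Both designs have complete resource pooling. Hence the rule misses at least one of its targets in the many-server limit.*

Both designs are constant solutions of (2) and (3), so the uniqueness behind Theorems 1 and 2 does not extend to general $S_{ij}$. Theorem 4 does not say which behavior this system selects. It also does not exclude that the matching rates are those of some infinite matching model.
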